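\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\HS}{{\mathcal L_2}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Monotonicity for a stochastic cross-diffusion system]{A monotonicity
proof of global existence for a stochastic population cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the existence theorem of Dhariwal, J\"ungel, and
Zamponi on a stochastic $n$-species cross-diffusion system with quadratic
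transition rates. The inequality behind the entropy structure also makes the
system locally monotone in a suitable $H^{-1}$ norm. As a consequence, a
Yosida-type approximation, which is a Lipschitz equation in $L^2$ and preserves
nonnegativity, converges on the given probability space. Tightness, Skorokhod
representations, and higher moments are not needed, and the solution is
probabilistically strong and pathwise unique. Two hypotheses of the original
statement have to be amended: a constant is misprinted, and the nonnegativity
assertion tacitly requires local noise. Examples explain both points.
\end{abstract}

\keywords{Cross diffusion, population dynamics, martingale solutions, pathwise
uniqueness, local monotonicity, Yosida approximation.}

\subjclass[2020]{60H15, 35R60, 47H05, 92D25}

\maketitle

\section{Introduction}

Models of Shigesada--Kawasaki--Teramoto type \cite{SKT79} describe populations
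whose individuals move at rates that depend on the local densities of all
species. For quadratic rates and multiplicative noise, Dhariwal, J\"ungel, and
Zamponi \cite{DJZ19} constructed global martingale solutions by the stochastic
compactness method. The aim of this paper is to prove their theorem in a simpler
way. The argument also gives uniqueness.

The densities $u=(u_1,\ldots,u_n)$ are governed by
\begin{equation}\label{1.eq}
  du_i - \diver\bigg(\sum_{j=1}^n A_{ij}(u)\na u_j\bigg)dt
  = \sum_{j=1}^n\sigma_{ij}(u)dW_j(t)\quad\mbox{in }\dom\times(0,T),
\end{equation}
for $i=1,\ldots,n$, together with
\begin{equation}\label{1.bic}
  \sum_{j=1}^n A_{ij}(u)\na u_j\cdot\nu = 0\quad\mbox{on }\pa\dom\times(0,T),
  \qquad u_i(0)=u_i^0\quad\mbox{in }\dom.
\end{equation}
Here, $\dom\subset\R^d$ is a bounded Lipschitz domain with outer normal $\nu$, and
\begin{equation}\label{1.A}
  A_{ij}(u) = \delta_{ij}\bigg(a_{i0}+\sum_{k=1}^n a_{ik}u_k^2\bigg)
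  + 2a_{ij}u_iu_j, \qquad a_{i0}>0,\ a_{ij}>0.
\end{equation}

\subsection{Entropy structure and monotonicity}

Under suitable conditions on $(a_{ij})$, there are weights $\pi_i>0$ such that the
matrix $(\pi_iA_{ij}(u))$ is positive definite \cite{CDJ18}. In \cite{DJZ19}, this
is used to estimate the entropy $\frac12\sum_i\pi_i\int_\dom u_i^2dx$. We use it a
second time. The matrix $A(u)$ is the Jacobian of
$$
  F:\R^n\to\R^n,\qquad F_i(u)=u_i\bigg(a_{i0}+\sum_{k=1}^n a_{ik}u_k^2\bigg),
$$
so that \eqref{1.eq} reads
$$
  du=\Delta F(u)dt+\sigma(u)dW.
$$
The positive definiteness says that $F$ is strongly monotone for the inner product
with weights $\pi_i$. Thus, \eqref{1.eq} is a nondegenerate, vector-valued
porous-medium equation, and two solutions can be compared in $H^{-1}$.

\subsection{State of the art}

The proof in \cite{DJZ19} combines a Galerkin scheme, higher-order moment bounds,
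tightness in a nonmetrizable path space, the Skorokhod--Jakubowski theorem, and
the identification of the limit on a new probability space. Nonnegativity is
treated by the stochastic Stampacchia method of \cite{CPT16}. Monotonicity
arguments are considered inapplicable there, and pathwise uniqueness is not
expected. We know of no other proof of the theorem. Later papers on stochastic
population systems, such as \cite{BiJu22,BHJ24}, treat other coefficients and also
rely on compactness.

Our tools have a long history. Monotonicity of the porous-medium operator in
$H^{-1}$ and the Cauchy property of Yosida approximations are classical
\cite{Bre71,Bre73}; see \cite{BDR16} for the stochastic theory. Negative norms
built on a shifted Laplacian appear in \cite{BRR15}, and a small noise term is
absorbed by the $H^{-1}$ dissipation in \cite[Proposition 2.9]{DGG21}. Exponential
weights are the usual device for locally monotone equations \cite{LiRo10,RSZ24},
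whose existence theorems we do not use. For deterministic cross-diffusion systems,
$H^{-1}$ and duality arguments can be found in \cite{ChJu18,Igb24,Le19}, and the
inversion of the map under the Laplacian in \cite{DLMT15}. The closest relative of
our approximation is the scheme of Braukhoff, Huber, and J\"ungel \cite{BHJ24}, who
add a higher-order elliptic term in the entropy variable. We add a second-order
term in the variable $F(u)$ instead.

What appears to be new is the observation that \eqref{1.eq} is locally monotone
for every $L^2$-Lipschitz noise (Lemma \ref{lem.mon}), and the use of one
approximation that is compatible with this property, with the entropy, and with the
sign of the densities.

\subsection{Stochastic framework and main result}

Fix a probability space $(\Omega,\F,\Prob)$ with a complete right-continuous
filtration $(\F_t)$, a separable Hilbert space $Y$, and independent cylindrical
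$(\F_t)$-Wiener processes $W_1,\ldots,W_n$ on $Y$. The symbol $\HS$ refers to
Hilbert--Schmidt operators. The maps
$$
  \sigma_{ij}:L^2(\dom;\R^n)\times[0,T]\times\Omega\to\HS(Y;L^2(\dom))
$$
are measurable and adapted. As usual, we work with predictable versions and
suppress $(t,\omega)$. We assume that for all $u,v\in L^2(\dom;\R^n)$,
\begin{equation}\label{1.sigma}
  \|\sigma_{ij}(u)\|_\HS^2\le C_\sigma\big(1+\|u\|_{L^2}^2\big),\qquad
  \|\sigma_{ij}(u)-\sigma_{ij}(v)\|_\HS^2\le C_\sigma\|u-v\|_{L^2}^2.
\end{equation}

\begin{definition}\label{def.sol}
An adapted $L^2(\dom;\R^n)$-valued process $u$ is a {\em global strong solution}
(in the probabilistic sense) to \eqref{1.eq}--\eqref{1.A} if the following holds.
Almost every path is weakly continuous in $L^2(\dom)$ and lies in
$L^4(0,T;L^6(\dom))$, and
$$
  \E\sup_{t\le T}\|u(t)\|_{L^2}^2+\E\int_0^T\|u\|_{H^1}^2dt<\infty.
$$
Almost surely, for all $t\in[0,T]$ and all $i$, the time-integrated flux
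$J_i(t)=\sum_j\int_0^tA_{ij}(u)\na u_jds$ belongs to $L^2(\dom;\R^d)$, and for all
$\phi\in H^1(\dom)$,
\begin{equation}\label{1.weak}
  (u_i(t),\phi)_{L^2}=(u_i^0,\phi)_{L^2}-(J_i(t),\na\phi)_{L^2}
  +\bigg(\sum_{j=1}^n\int_0^t\sigma_{ij}(u)dW_j,\phi\bigg)_{L^2}.
\end{equation}
\end{definition}

By H\"older's inequality, $A_{ij}(u)\na u_j\in L^1(0,T;L^{6/5}(\dom))$. So for
$\phi\in W^{1,6}(\dom)$, the flux term is the absolutely convergent integral
$\sum_j\int_0^t\int_\dom A_{ij}(u)\na u_j\cdot\na\phi\,dxds$. For
$\phi\in H^1(\dom)$ it is the continuous extension of this expression, as in the
density argument that concludes \cite[Section 2.5]{DJZ19}. Hence a global strong
solution, with the given stochastic basis and Wiener process, is a global
martingale solution in the sense of \cite{DJZ19}.

For the coefficients, we require one of the conditions of \cite{CDJ18}:
\begin{align}
  &\pi_ia_{ij}=\pi_ja_{ji}\mbox{ for some }\pi_1,\ldots,\pi_n>0\quad\mbox{and}\quad
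  \alpha_1:=\min_i\bigg(a_{ii}-\frac13\sum_{j\neq i}a_{ij}\bigg)>0,
  \label{1.eta1}\\
  &\alpha_2:=\min_i\bigg(a_{ii}-\frac13\sum_{j\neq i}
  \big(a_{ij}+a_{ji}-\sqrt{a_{ij}a_{ji}}\big)\bigg)>0. \label{1.eta2}
\end{align}
In the second case, we set $\pi_i=1$. For nonnegativity, we require that the noise
does not act on a species where that species is absent: for all $i,j$, all
$\eta\in Y$, and all $u\in L^2(\dom;\R^n)$ with nonnegative components,
\begin{equation}\label{1.N}
  \sigma_{ij}(u)\eta=0\quad\mbox{a.e.\ on }\{x\in\dom:u_i(x)=0\}.
\end{equation}

\begin{theorem}[Existence, uniqueness, nonnegativity]\label{thm.ex}
Let $T>0$, $d\le 6$, and let $u^0\in L^2(\Omega;L^2(\dom;\R^n))$ be
$\F_0$-measurable. Assume \eqref{1.sigma} and either \eqref{1.eta1} or
\eqref{1.eta2}. Then \eqref{1.eq}--\eqref{1.A} has a global strong solution, which
is unique up to indistinguishability. In particular, it has a global martingale
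solution. If moreover $u_i^0\ge 0$ for all $i$ and \eqref{1.N} holds, then almost
surely, $u_i(t)\ge 0$ a.e.\ in $\dom$ for all $i$ and all $t\in[0,T]$.
\end{theorem}

\begin{remark}[Discussion of the assumptions]\label{rem}\rm
(i) In \cite{DJZ19}, $d\le 3$ is assumed, and random initial data need moments of
order $24/(4-d)$. Apart from these relaxations, our hypotheses differ from the
printed ones in the following two points.

(ii) In \cite[(8)]{DJZ19}, the square root in \eqref{1.eta2} carries a factor $2$.
This is a misprint. The condition comes from \cite[Section 2.2]{CDJ18}, where it reads
$$
  a_{ii}>\frac{1}{2(s+1)}\sum_{j\neq i}
  \big(s(a_{ij}+a_{ji})-2\sqrt{a_{ij}a_{ji}}\big),
$$
and $s=2$ gives \eqref{1.eta2}. With the extra factor, \cite[Lemma 3]{DJZ19} is
false and the system can be backward parabolic (Appendix \ref{app.ex}). We claim
nothing for such coefficients. We need only the conclusion of that lemma, namely
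\eqref{2.pd0} below for some $\alpha>0$. Thus we cover all coefficients to which
the argument of \cite{DJZ19} applies.

(iii) In \cite{DJZ19}, nonnegativity is asserted under the condition
\begin{equation}\label{1.sigma2}
  \sum_{j=1}^n\|\sigma_{ij}(u)\|_\HS\le C\|u_i\|_{L^2}.
\end{equation}
The proof there treats $\sigma$ as a local operator. Call $\sigma$ {\em local} if
$\sigma_{ij}(u)\eta=\sigma_{ij}(v)\eta$ a.e.\ on $\{u=v\}$, as is the case for
Nemytskii operators. For local $\sigma$, \eqref{1.sigma2} implies \eqref{1.N}:
replace $u_i$ by zero to obtain $v$; then $\sigma_{ij}(v)=0$, and $u=v$ on
$\{u_i=0\}$. So Theorem \ref{thm.ex} contains this case. Without locality, the
assertion is false. Appendix \ref{app.ex} gives a noise term satisfying
\eqref{1.sigma} and \eqref{1.sigma2} for which no martingale solution is
nonnegative. \qed
\end{remark}

\subsection{Ideas of the proof of Theorem \ref{thm.ex}}

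We solve the approximate problem
$$
  du=\Delta F(v)dt+\sigma(u)dW,\qquad u=v+\eps(1-\Delta)F(v).
$$
The second equation determines $v$ from $u$, and it turns the drift into a globally
Lipschitz function of $u\in L^2$. Picard iteration therefore gives a solution. The
entropy estimate survives, and nonnegativity is inherited from the elliptic equation.

We then compare two approximations. The noise is Lipschitz continuous in $L^2$ but
not in $H^{-1}$, so its It\^o correction has the same order as the dissipation,
without being small. The remedy is to measure the difference $w$ by
$((\lambda-\Delta)^{-1}w,w)$ with a large $\lambda$. The It\^o correction gains a
factor $1/\lambda$, while the dissipation does not change. The price is a
lower-order term, which the entropy estimate controls. Hence the approximations
are Cauchy in probability, and the limit can be taken path by path.

\section{Proof of the existence theorem}

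Throughout this section, $\R^n$ carries the weighted inner product
$v\cdot z=\sum_i\pi_iv_iz_i$ and its norm $|\cdot|$. It induces the inner product
$(\cdot,\cdot)$ and the norm $\|\cdot\|$ of $H=L^2(\dom;\R^n)$, the norms
$\|\cdot\|_p$ of $L^p(\dom;\R^n)$, and the inner product
$(y,\phi)_V=(y,\phi)+(\na y,\na\phi)$ of $V=H^1(\dom;\R^n)$. Inequalities between
vectors are meant componentwise. We write $\Delta$ for the Neumann Laplacian: for
$f\in H$, the statement ``$y\in D(\Delta)$ and $\Delta y=f$'' means that $y\in V$ and
$(\na y,\na\phi)=-(f,\phi)$ for all $\phi\in V$. This operator is self-adjoint and
nonpositive.

We view $W=(W_j)$ as a cylindrical Wiener process on $Y^n$ and $\sigma(u)$ as an
element of $\HS(Y^n;H)$. It satisfies the bounds \eqref{1.sigma} with some constant
$L$ in place of $C_\sigma$. The constants $c,C>0$ never depend on the approximation
parameter, and $C_K$ may depend in addition on $K$.

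For paths with the regularity of Definition \ref{def.sol}, we have
$F(u)\in L^{4/3}(0,T;H)$ and $\na F(u)=A(u)\na u$. Hence the conditions on $J_i(t)$
in that definition, including \eqref{1.weak}, are equivalent to
\begin{equation}\label{2.sol}
  \int_0^tF(u)ds\in D(\Delta),\qquad
  u(t)=u^0+\Delta\int_0^tF(u)ds+\int_0^t\sigma(u)dW.
\end{equation}

\subsection{An algebraic property}

The first step of the next proof is the computation of \cite{CDJ18}.

\begin{lemma}\label{lem.alg}
There is $c_0>0$ such that for all $v,\hat v,z\in\R^n$, with
$m=1+|v|^2+|\hat v|^2$,
\begin{gather}
  z\cdot A(v)z\ge c(1+|v|^2)|z|^2, \label{2.pd}\\
  (F(v)-F(\hat v))\cdot(v-\hat v)\ge c_0m|v-\hat v|^2,\qquad
  |F(v)-F(\hat v)|\le Cm|v-\hat v|. \label{2.F}
\end{gather}
The map $F$ has an inverse $G\in C^1(\R^n;\R^n)$, which is monotone and globally
Lipschitz continuous, and $G_i(y)$ has the same sign as $y_i$.
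\end{lemma}

\begin{proof}
Set $b_{ij}=\pi_ia_{ij}$ and $\gamma_{ij}=b_{ij}+b_{ji}-\sqrt{b_{ij}b_{ji}}\ge 0$. Then
\begin{align*}
  z\cdot A(v)z&=\sum_i\pi_ia_{i0}z_i^2+\sum_{i,j}b_{ij}v_j^2z_i^2
  +2\sum_{i,j}b_{ij}v_iz_iv_jz_j\\
  &=\sum_i(\pi_ia_{i0}+3b_{ii}v_i^2)z_i^2+\sum_{i<j}
  \Big(\big(\sqrt{b_{ij}}v_jz_i+\sqrt{b_{ji}}v_iz_j\big)^2
  +2\gamma_{ij}v_iz_iv_jz_j\Big).
\end{align*}
In the second line, we drop the square in the last sum and use
$2|v_iz_iv_jz_j|\le v_i^2z_i^2+v_j^2z_j^2$. We have
$3b_{ii}-\sum_{j\neq i}\gamma_{ij}\ge 3\alpha\pi_i$, with $\alpha=\alpha_1$ under
\eqref{1.eta1} and $\alpha=\alpha_2$ under \eqref{1.eta2}. Therefore,
\begin{equation}\label{2.pd0}
  z\cdot A(v)z\ge\sum_i\pi_ia_{i0}z_i^2+3\alpha\sum_i\pi_iv_i^2z_i^2.
\end{equation}
Since all $b_{ij}$ are positive, the first line gives
$z\cdot A(v)z\ge c|v|^2|z|^2-C\sum_iv_i^2z_i^2$. Adding a small multiple of this
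inequality to \eqref{2.pd0} proves \eqref{2.pd}.

To obtain \eqref{2.F}, integrate $F'=A$ along the segment from $\hat v$ to $v$ and
use $\int_0^1|\hat v+s(v-\hat v)|^2ds\ge\frac16(|v|^2+|\hat v|^2)$. Finally, $F$ is a
local diffeomorphism with $|F(v)-F(\hat v)|\ge c_0|v-\hat v|$. Its range is thus open
and closed, and the claims on $G$ follow, because $F_i(v)$ is a positive multiple of
$v_i$.
\end{proof}

\subsection{Yosida-type approximation}

Let $0<\eps\le 1$.

\begin{lemma}\label{lem.B}
For every $u\in H$, there is a unique $y\in D(\Delta)$ such that
\begin{equation}\label{2.res}
  u=v+\eps(y-\Delta y),\qquad\mbox{where }v=G(y).
\end{equation}
Set $B_\eps(u)=\Delta y$ and $I_\eps(u)=-(B_\eps(u),u)$. Then:
\begin{enumerate}
\item[(a)] The maps $u\mapsto y$, $u\mapsto v$, and $B_\eps$ are Lipschitz continuous
on $H$.
\item[(b)] We have $v\in V$, $\|v\|^2+\|u-v\|^2\le\|u\|^2$, and
$$
  c\int_\dom(1+|v|^2)|\na v|^2dx+\eps\|\Delta y\|^2\le I_\eps(u).
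$$
\item[(c)] If $u\ge 0$, then $B_\eps(u)\ge -u/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $Q:V\to V$ and $f\in V$ by $(Qy,\phi)_V=(G(y),\phi)+\eps(y,\phi)_V$ and
$(f,\phi)_V=(u,\phi)$. Then \eqref{2.res} is equivalent to $Qy=f$. The map $Q$ is
Lipschitz continuous, and $(Qy-Q\hat y,y-\hat y)_V\ge\eps\|y-\hat y\|_V^2$. Hence
$y\mapsto y-\theta(Qy-f)$ is a contraction for small $\theta>0$. So there is a unique
solution, and two solutions with data $u,\hat u$ satisfy
$\eps\|y-\hat y\|_V\le\|u-\hat u\|$. Now (a) follows from
\begin{equation}\label{2.B}
  B_\eps(u)=y+(v-u)/\eps.
\end{equation}

The chain rule for $G$ gives $v\in V$ and $\na y=A(v)\na v$. By \eqref{2.pd},
$(\na y,\na v)\ge c\int_\dom(1+|v|^2)|\na v|^2dx$. Thus (b) is a consequence of
\begin{align*}
  (u-v,v)&=\eps(y,v)+\eps(\na y,\na v)\ge 0,\\
  -(\Delta y,u)&=(\na y,\na v)+\eps\|\na y\|^2+\eps\|\Delta y\|^2.
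\end{align*}

Let $u\ge 0$ and test \eqref{2.res} with $\phi=(\min\{y_i,0\})_i$. Since $v_i$ and
$y_i$ have the same sign, $\eps\|\phi\|_V^2=(u,\phi)-(v,\phi)\le 0$. Hence $y\ge 0$
and $v\ge 0$, and \eqref{2.B} gives (c).
\end{proof}

By part (a) and Proposition \ref{prop.sde}, the equation
\begin{equation}\label{2.approx}
  du_\eps=B_\eps(u_\eps)dt+\sigma(u_\eps)dW,\qquad u_\eps(0)=u^0,
\end{equation}
has a unique adapted solution in $L^2(\Omega;C^0([0,T];H))$. Let $v_\eps$ and
$y_\eps=F(v_\eps)$ be associated with $u_\eps$ by \eqref{2.res}, and let
$r_\eps=u_\eps-v_\eps$.

\subsection{Uniform estimates}

All bounds are expressed through the continuous, nondecreasing, adapted process
$$
  E_\eps(t)=\sup_{s\le t}\|u_\eps(s)\|^2+\int_0^tI_\eps(u_\eps)ds.
$$

\begin{lemma}[A priori estimates]\label{lem.est}
We have $\E E_\eps(T)\le C_1$ with $C_1$ independent of $\eps$. Whenever
$E_\eps(t)\le K$,
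\begin{equation}\label{2.est}
  \int_0^t\big(\|v_\eps\|_6^4+\|y_\eps\|^{4/3}\big)ds\le C_K,\qquad
  \int_0^t\|r_\eps\|^4ds\le C_K\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $N(t)=\int_0^t(u_\eps,\sigma(u_\eps)dW)$, It\^o's formula gives
$$
  \|u_\eps(t)\|^2+2\int_0^tI_\eps(u_\eps)ds
  =\|u^0\|^2+\int_0^t\|\sigma(u_\eps)\|_\HS^2ds+2N(t).
$$
Hence $E_\eps(t)\le 2\|u^0\|^2+2L\int_0^t(1+E_\eps)ds+4\sup_{s\le t}|N(s)|$. By the
Burkholder--Davis--Gundy and Young inequalities,
$$
  \E\sup_{s\le t}|N(s)|
  \le C\,\E\bigg(E_\eps(t)\int_0^t(1+E_\eps)ds\bigg)^{1/2}
  \le\frac18\E E_\eps(t)+C\int_0^t(1+\E E_\eps)ds.
$$
Since $B_\eps$ is Lipschitz continuous, $\E E_\eps(T)$ is finite, and Gronwall's
lemma proves the first claim.

As $d\le 6$, we have $H^1(\dom)\hookrightarrow L^3(\dom)$. The Poincar\'e--Sobolev
inequality for $|v_\eps|^2$ and Lemma \ref{lem.B}(b) yield
$$
  \|v_\eps\|_6^4=\big\||v_\eps|^2\big\|_{L^3}^2
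  \le C\big\|\na|v_\eps|^2\big\|_{L^2}^2+C\|v_\eps\|^4
  \le CI_\eps(u_\eps)+C\|u_\eps\|^4.
$$
Together with $\|y_\eps\|\le C(1+\|v_\eps\|_6^3)$, this gives the first bound in
\eqref{2.est}. Next,
$$
  \|r_\eps\|\le\eps\|y_\eps\|+\eps\|\Delta y_\eps\|
  \le\eps\|y_\eps\|+\eps^{1/2}I_\eps(u_\eps)^{1/2},
$$
so that $\int_0^t\|r_\eps\|ds\le C_K\eps^{1/2}$. The second bound follows because
$\|r_\eps\|\le\|u_\eps\|\le K^{1/2}$ on $[0,t]$.
\end{proof}

\subsection{Cauchy property}

We fix
$$
  \lambda=\max\{1,4L/c_0\},\qquad R=(\lambda-\Delta)^{-1},\qquad
  \|w\|_*^2=(Rw,w)=\|R^{1/2}w\|^2.
$$
For $w\in H$, we have
\begin{equation}\label{2.R}
  \Delta Rw=\lambda Rw-w,\qquad
  \|Rw\|_V^2\le\lambda\|Rw\|^2+\|\na Rw\|^2=\|w\|_*^2\le\lambda^{-1}\|w\|^2.
\end{equation}
The following inequality is the core of the proof.

\begin{lemma}[Local monotonicity]\label{lem.mon}
Let $u,\hat u\in H$ and $v,\hat v\in L^6(\dom;\R^n)$. Set $w=u-\hat u$,
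$\zeta=F(v)-F(\hat v)$, and $\rho=(u-v)-(\hat u-\hat v)$. Then
$$
  2(\zeta,\Delta Rw)+\big\|R^{1/2}(\sigma(u)-\sigma(\hat u))\big\|_\HS^2
  +\frac{c_0}{4}\|w\|^2\le g\|w\|_*^2+h,
$$
where $g=C(1+\|v\|_6^2+\|\hat v\|_6^2)$ and $h=2\|\zeta\|\|\rho\|+c_0\|\rho\|^2$.
\end{lemma}

\begin{proof}
Let $m=1+|v|^2+|\hat v|^2$. Using $w=(v-\hat v)+\rho$, \eqref{2.R}, \eqref{2.F}, and
Young's inequality,
\begin{align*}
  2(\zeta,\Delta Rw)&=-2(\zeta,v-\hat v)+2\lambda(\zeta,Rw)-2(\zeta,\rho)\\
  &\le\int_\dom m\big(-2c_0|v-\hat v|^2+C\lambda|v-\hat v||Rw|\big)dx
  +2\|\zeta\|\|\rho\|\\
  &\le-c_0\|v-\hat v\|^2+C\lambda^2\int_\dom m|Rw|^2dx+2\|\zeta\|\|\rho\|.
\end{align*}
The remaining integral is at most
$\|m\|_{L^3}\|Rw\|_3^2\le C\|m\|_{L^3}\|w\|_*^2$, by \eqref{2.R} and
$V\hookrightarrow L^3$. Moreover, $\|v-\hat v\|^2\ge\frac12\|w\|^2-\|\rho\|^2$. Thus
$2(\zeta,\Delta Rw)\le-\frac{c_0}{2}\|w\|^2+g\|w\|_*^2+h$. By \eqref{2.R} and the
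choice of $\lambda$, the noise term is at most
$L\lambda^{-1}\|w\|^2\le\frac{c_0}{4}\|w\|^2$.
\end{proof}

Let $H_*$ be the completion of $H$ with respect to $\|\cdot\|_*$.

\begin{lemma}\label{lem.cauchy}
As $\eps\to 0$, the processes $u_\eps$ are Cauchy in probability in the Banach space
$C^0([0,T];H_*)\cap L^2(0,T;H)$.
\end{lemma}

\begin{proof}
Let $w=u_\eps-u_\delta$ and
$$
  \Xi(t)=\|w(t)\|_*^2+\frac{c_0}{4}\int_0^t\|w\|^2ds.
$$
We use Lemma \ref{lem.mon} with $(u,v)=(u_\eps,v_\eps)$ and
$(\hat u,\hat v)=(u_\delta,v_\delta)$, so that $\zeta=y_\eps-y_\delta$ and
$\rho=r_\eps-r_\delta$. It\^o's formula for $\|R^{1/2}w\|^2$ reads
\begin{equation}\label{2.ito}
  d\|w\|_*^2=\Big(2(\zeta,\Delta Rw)
  +\big\|R^{1/2}(\sigma(u)-\sigma(\hat u))\big\|_\HS^2\Big)dt+dM,
\end{equation}
where $dM=2(Rw,(\sigma(u)-\sigma(\hat u))dW)$. Hence $d\Xi\le(g\Xi+h)dt+dM$. Since
$\Xi(0)=0$, the product rule with $\Gamma(t)=\exp(-\int_0^tg\,ds)\le 1$ gives
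\begin{equation}\label{2.gron}
  \Gamma(t)\Xi(t)\le\int_0^th\,ds+\int_0^t\Gamma\,dM.
\end{equation}
Given $K,\kappa>0$, define the stopping time
$$
  \tau=T\wedge\inf\{t:E_\eps(t)+E_\delta(t)\ge K\mbox{ or }\Xi(t)\ge\kappa\}.
$$
If $\tau>0$, then $E_\eps(\tau),E_\delta(\tau)\le K$. So \eqref{2.est} and H\"older's
inequality show that, in any case,
\begin{gather*}
  \int_0^\tau g\,ds\le C_K,\\
  \int_0^\tau h\,ds\le 2\|\zeta\|_{L^{4/3}(0,\tau;H)}\|\rho\|_{L^4(0,\tau;H)}
  +C\|\rho\|_{L^4(0,\tau;H)}^2\le C_K(\eps+\delta)^{1/8}.
\end{gather*}
The quadratic variation of $M$ is bounded up to time $\tau$. Taking expectations in
\eqref{2.gron} at $t=\tau$, we find that $\E\,\Xi(\tau)\le C_K(\eps+\delta)^{1/8}$.
Therefore,
\begin{align*}
  \Prob\Big\{\sup_{t\le T}\Xi(t)\ge\kappa\Big\}
  &\le\Prob\{E_\eps(T)+E_\delta(T)\ge K\}+\Prob\{\Xi(\tau)\ge\kappa\}\\
  &\le\frac{2C_1}{K}+\frac{C_K}{\kappa}(\eps+\delta)^{1/8}.
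\end{align*}
Let first $\eps,\delta\to 0$ and then $K\to\infty$.
\end{proof}

\subsection{Convergence of the approximate solutions}\label{sec.conv}

Let $u$ be the limit given by Lemma \ref{lem.cauchy}. It is adapted. By
\eqref{1.sigma}, $\sigma(u_\eps)\to\sigma(u)$ in $L^2(0,T;\HS)$ in probability, so the
stochastic integrals converge in probability, uniformly in time. Choose a sequence
$\eps\to 0$ along which, almost surely,
\begin{align*}
  u_\eps&\to u&&\mbox{in }C^0([0,T];H_*)\cap L^2(0,T;H),\\
  \int_0^\cdot\sigma(u_\eps)dW&\to\int_0^\cdot\sigma(u)dW&&\mbox{in }C^0([0,T];H).
\end{align*}
By Fatou's lemma, $K_*=\liminf E_\eps(T)$ satisfies $\E K_*\le C_1$.

Fix $\omega$ such that these convergences hold and $K_*<\infty$, and pass to a
subsequence with $E_\eps(T)\to K_*$. This subsequence may depend on $\omega$, since
it only serves to verify properties of the process $u$, which is already defined.

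For each $t$, the sequence $u_\eps(t)$ is bounded in $H$ and converges in $H_*$. Hence
\begin{equation}\label{2.weakconv}
  u_\eps(t)\rightharpoonup u(t)\quad\mbox{weakly in }H\mbox{ for all }t\in[0,T],
\end{equation}
and $\sup_t\|u(t)\|^2\le K_*$. Being bounded in $H$ and continuous in $H_*$, the path
$u$ is weakly continuous in $H$. By \eqref{2.est}, $v_\eps=u_\eps-r_\eps\to u$ in
$L^2(0,T;H)$. Lemma \ref{lem.B}(b), \eqref{2.est}, and lower semicontinuity give
$\int_0^T\|\na u\|^2dt\le CK_*$ and $u\in L^4(0,T;L^6)$. As $\E K_*\le C_1$, the
process $u$ has the regularity required in Definition \ref{def.sol}.

The functions $y_\eps=F(v_\eps)$ converge to $F(u)$ in measure and are bounded in
$L^{4/3}(0,T;H)$, so they converge weakly in that space. Thus, for every $t$ and
weakly in $H$,
\begin{gather*}
  \int_0^ty_\eps ds\rightharpoonup\int_0^tF(u)ds,\\
  \Delta\int_0^ty_\eps ds=u_\eps(t)-u^0-\int_0^t\sigma(u_\eps)dW
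  \rightharpoonup u(t)-u^0-\int_0^t\sigma(u)dW.
\end{gather*}
The graph of $\Delta$ is a closed subspace of $H\times H$, hence weakly closed. This
proves \eqref{2.sol}, and $u$ is a global strong solution.

\subsection{Nonnegativity of the solutions}

Assume $u^0\ge 0$ and \eqref{1.N}. By \eqref{2.weakconv}, it suffices to show that
$u_\eps\ge 0$. We use Stampacchia's truncation, as in \cite{CPT16,DJZ19}. Let $z$
solve the Lipschitz equation
$$
  dz=B_\eps(z^+)dt+\sigma(z^+)dW,\qquad z(0)=u^0,
$$
where $z^+=(\max\{z_i,0\})_i$. Let $\psi(s)=|s|^3/(1+|s|)$ for $s<0$ and $\psi(s)=0$
for $s\ge 0$. This function is nonincreasing and of class $C^2$, and $\psi''$ is
bounded. We apply It\^o's formula (Proposition \ref{prop.ito}) to
$\int_\dom\psi(z_i)dx$.

On $\{z_i>0\}$, we have $\psi'(z_i)=\psi''(z_i)=0$. On $\{z_i\le 0\}$, we have
$z_i^+=0$. There, $\sigma_{ij}(z^+)\eta=0$ by \eqref{1.N}, and $B_\eps(z^+)_i\ge 0$ by
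Lemma \ref{lem.B}(c). So the stochastic integral and the It\^o correction vanish, and
$$
  \int_\dom\psi(z_i(t))dx=\int_0^t\int_\dom\psi'(z_i)B_\eps(z^+)_i\,dxds\le 0.
$$
Hence $z\ge 0$. Then $z$ solves \eqref{2.approx}, and $u_\eps=z\ge 0$.

\subsection{Pathwise uniqueness}

Let $u,\hat u$ be two global strong solutions, $w=u-\hat u$, and
$\zeta=F(u)-F(\hat u)$. Let $\Pi_k$ be the spectral projection of $-\Delta$ for the
interval $[0,k]$. By \eqref{2.sol}, $\Pi_kR^{1/2}w$ is an $H$-valued It\^o process. We
apply It\^o's formula to its squared norm and let $k\to\infty$. Since
$\zeta\in L^1(0,T;H)$ and $w\in L^\infty(0,T;H)$ almost surely, dominated convergence
gives \eqref{2.ito}. Lemma \ref{lem.mon} with $v=u$ and $\hat v=\hat u$ now yields
\eqref{2.gron} with $h=0$ and $g\in L^1(0,T)$. So the continuous local martingale
$\int_0^t\Gamma\,dM$ is nonnegative and starts at zero. It therefore vanishes, and
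$w=0$. This completes the proof of Theorem \ref{thm.ex}. \qed

\begin{appendix}

\section{Some results from stochastic analysis}

Besides It\^o's formula for the squared norm and the basic estimates for stochastic
integrals \cite[Chapter 4]{DaZa14}, we used two standard facts. The first one is
proved by Picard iteration; see \cite[Section 7.1]{DaZa14}.

\begin{proposition}[Lipschitz equations]\label{prop.sde}
Let $B:H\to H$ be Lipschitz continuous, let $\sigma$ be predictable and satisfy
\eqref{1.sigma}, and let $u^0\in L^2(\Omega;H)$ be $\F_0$-measurable. Then
$du=B(u)dt+\sigma(u)dW$, $u(0)=u^0$, has a unique adapted solution in
$L^2(\Omega;C^0([0,T];H))$.
\end{proposition}

The second one is a special case of a formula of Pardoux \cite{Par75}.

\begin{proposition}[It\^o formula]\label{prop.ito}
Let $dz=b\,dt+\sum_ks_kd\beta_k$ in $L^2(\dom)$, where the $\beta_k$ are independent
Brownian motions and $b,s_k$ are predictable with
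$\int_0^T(\|b\|_{L^2}+\sum_k\|s_k\|_{L^2}^2)dt<\infty$ almost surely. If
$\psi\in C^2(\R)$ and $\psi''$ is bounded, then
$$
  d\int_\dom\psi(z)dx=\int_\dom\bigg(\psi'(z)b+\frac12\psi''(z)\sum_ks_k^2\bigg)dxdt
  +\sum_k(\psi'(z),s_k)_{L^2}\,d\beta_k.
$$
\end{proposition}

\begin{proof}
Let $P_N$ average over the intersections of $\dom$ with the dyadic cubes of side
$2^{-N}$. The scalar It\^o formula on each cell proves the claim for $P_Nz$. The $P_N$
are contractions on $L^2(\dom)$ and converge strongly to the identity. Hence, for
fixed $(t,\omega)$, we have $\psi'(P_Nz)\to\psi'(z)$ in $L^2(\dom)$,
$\psi''(P_Nz)\to\psi''(z)$ boundedly and in measure, and
$\sum_k(P_Ns_k)^2\to\sum_ks_k^2$ in $L^1(\dom)$. By dominated convergence in time,
all terms converge in probability.
\end{proof}

\section{Two examples}\label{app.ex}

These examples support Remark \ref{rem}. They are not used in the proof of Theorem
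\ref{thm.ex}.

\subsection{The misprinted coefficient condition}

Let $n=2$, $a_{10}=a_{20}=a_{12}=a_{21}=1$, and $a_{11}=a_{22}=1/6$. The condition
printed in \cite[(8)]{DJZ19} holds, because $a_{12}+a_{21}-2\sqrt{a_{12}a_{21}}=0$.
However,
$$
  A(2,2)=\begin{pmatrix}7&8\\ 8&7\end{pmatrix}
$$
has the eigenvalue $-1$. So no weights make $(\pi_iA_{ij})$ positive definite, and
the linearization of the system at the constant state $(2,2)$ contains a backward
heat equation.

\subsection{Condition \eqref{1.sigma2} alone does not give nonnegativity}

Let $d=2$. Take a deterministic $u^0\ge 0$ such that $\int_\dom u_1^0dx=1$ and $u_1^0$
vanishes on a ball in $\dom$. Choose a nonzero function $0\le\phi\in C_c^\infty(\dom)$
supported in this ball, a function $f\in L^2(\dom)$ with $\int_\dom f\,dx=0$ and
$(f,\phi)_{L^2}=1$, and a unit vector $\eta_1\in Y$. Set
$$
  \sigma_{11}(u)\eta=(\eta,\eta_1)_Y\bigg(\int_\dom u_1dx\bigg)f,
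$$
and let all other $\sigma_{ij}$ vanish. Then \eqref{1.sigma} and \eqref{1.sigma2} hold.

Let $u$ be any martingale solution. Its paths lie in
$L^\infty(0,T;L^2(\dom))\cap L^2(0,T;H^1(\dom))$. The test function $1$ shows that
$\int_\dom u_1(t)dx=1$. The test function $\phi$ then gives
$$
  (u_1(t),\phi)_{L^2}=\int_0^t\int_\dom F_1(u)\Delta\phi\,dxds+\beta(t),
$$
where $\beta$ is a standard Brownian motion. In two dimensions,
$\|u\|_{L^3}^3\le C\|u\|_{L^2}^2\|u\|_{H^1}$. Hence the integral is $O(\sqrt t)$ as
$t\to 0$, almost surely. Since $\liminf_{t\to 0}\beta(t)/\sqrt t=-\infty$, the
continuous function $t\mapsto(u_1(t),\phi)_{L^2}$ takes negative values with
probability one.

\end{appendix}

\end{document}
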